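# Deleting the first entry: a short proof of the Mansour–Vainshtein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mansour and Vainshtein found a continued fraction that counts 132-avoiding permutations by length and by occurrences of $12\cdots k$. They deduced formulas for its coefficients in terms of Chebyshev polynomials. We derive both results from one linear three-term recurrence, obtained by deleting the first entry of a permutation. Taking ratios in the recurrence gives the continued fraction, and its first $k-1$ instances are the Chebyshev recurrence. The proof uses no block decomposition, auxiliary variables, paths or trees, and no external theorem.

## 1. The theorem and its known proofs

We write permutations of $\{1,\dots,n\}$, $n\ge0$, as words. An *avoider* is a permutation with no occurrence of 132, that is, no subsequence $a,c,b$ with $a<b<c$.

Fix $k\ge1$. A permutation of length $n$ with exactly $r$ increasing subsequences of length $k$ has *weight* $x^ny^r$. Let
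$$F=\sum_{r\ge0}F_r(x)\,y^r$$
be the total weight of all avoiders, and put
$$a_d=x\,y^{\binom{d-1}{k-1}}\qquad(d\ge1).$$

The main theorem of Mansour and Vainshtein is the following.

**Theorem 1** [MV, Theorem 2.1]. *For every $k\ge1$,*
$$F=\cfrac{1}{1-\cfrac{a_1}{1-\cfrac{a_2}{1-\cfrac{a_3}{1-\cdots}}}}\;.$$

Its principal consequence involves the Chebyshev polynomials of the second kind, defined by $U_{-1}(t)=0$, $U_0(t)=1$ and $U_{d+1}(t)=2tU_d(t)-U_{d-1}(t)$. We abbreviate $U_d\bigl(1/(2\sqrt x)\bigr)$ to $U_d$.

**Theorem 2** [MV, Theorem 3.1]. *For every $k\ge1$,*
$$F_0=\frac{U_{k-1}}{\sqrt x\,U_k},\qquad F_r=x^{(r-1)/2}\,\frac{U_{k-1}^{\,r-1}}{U_k^{\,r+1}}\quad(1\le r\le k).$$

The case $k=3$ of Theorem 1 is due to Robertson, Wilf and Zeilberger [RWZ]. The formula for $F_0$ is due to Chow and West [CW].

### Previous proofs

The proofs of Theorem 1 that I know are of two kinds.

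*Splitting at the maximum* [RWZ, MV]. One writes an avoider as $\pi'\,n\,\pi''$ and determines the structure of the two blocks. The count of increasing subsequences of length $k$ then involves those of length $k-1$, and so on. One therefore introduces $k$ variables and proves
$$W(q_1,\dots,q_k)=1+q_1W(q_1,\dots,q_k)\,W(q_1q_2,\dots,q_{k-1}q_k,q_k).$$
One then computes the iterates of the substitution by Pascal's rule and specializes the variables. The multivariate fraction is studied further in [BCS], and the splitting is applied to other patterns in [QR].

*Transfer to another Catalan family* [JR, K]. One constructs a bijection from avoiders to ordered trees (Jani and Rieper) or to Dyck paths (Krattenthaler), and expresses the statistic in terms of heights. One then applies a continued fraction theorem for the new objects, which has its own proof by recursive decomposition. For paths this is Flajolet's theorem [Fl]. Krattenthaler also obtains Theorem 2 and extends it to all $r$, using a further decomposition and the enumeration of paths in a strip.

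### What is new

The contribution of this note is a proof of a third kind. The remainders in Euler's algorithm for expanding $F$ turn out to count permutations themselves: the $d$th remainder counts the avoiders whose $d$ largest entries increase. A single deletion then proves the recurrence (1) below, and both theorems follow directly from it. I have not found this proof in the literature.

The ingredients have precedents. For $y=1$, recurrence (1) is the classical recurrence for ballot numbers. Noonan and Zeilberger [NZ, §§1.2, 3.2] obtained it for 123- and 312-avoiders by deleting an end entry. Counting increasing subsequences by their first entry appears in [K]. Passing from a three-term recurrence to a continued fraction is the method of Euler and Gauss; see Sokal [S]. None of these results is assumed below.

## 2. Proof of Theorem 1

Let $\mathcal A_d$ be the set of avoiders of length at least $d$ whose $d$ largest entries appear in increasing order, and let $A_d$ be its total weight. Then $\mathcal A_0\supseteq\mathcal A_1\supseteq\cdots$ and $A_0=F$. We claim that
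$$\boxed{\;A_0-A_1=1,\qquad A_d-A_{d+1}=a_dA_{d-1}\quad(d\ge1).\;}\tag{1}$$

The first equation counts the empty permutation. For the second, let $\pi\in\mathcal A_d$ have $d$th largest entry $m$. If $m$ comes first, then $\pi\notin\mathcal A_{d+1}$. Otherwise the first entry $c$ is smaller than $m$. Then $m-1$ precedes $m$, since otherwise $c,m,m-1$ would be a 132, and so $\pi\in\mathcal A_{d+1}$.

Thus $A_d-A_{d+1}$ counts the members of $\mathcal A_d$ that begin with their $d$th largest entry. Deleting that entry and renumbering maps them bijectively onto $\mathcal A_{d-1}$. Indeed, putting a new $d$th largest entry in front of a member of $\mathcal A_{d-1}$ creates no 132, because the $d-1$ larger entries increase. For the same reason it creates exactly $\binom{d-1}{k-1}$ increasing subsequences of length $k$, so it multiplies the weight by $a_d$. This proves (1).

With $\rho_d=A_d/A_{d-1}$, the equations (1) read
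$$F=\frac1{1-\rho_1},\qquad \rho_d=\frac{a_d}{1-\rho_{d+1}}.\tag{2}$$
Repeated substitution gives the continued fraction. ∎

*Formal convergence.* The shortest member of $\mathcal A_d$ is $12\cdots d$, so $A_d$ has order exactly $d$ in $x$, and $\rho_d\in x\,\mathbb Q(y)[[x]]$. Each $a_d$ is divisible by $x$, and
$$\frac{a}{1-u}-\frac{a}{1-v}=\frac{a(u-v)}{(1-u)(1-v)}.$$
Hence replacing $\rho_{n+1}$ by $0$, which truncates the fraction after $a_n$, changes $F$ by a multiple of $x^{n+1}$.

*Example.* For $d=k=3$, the permutation $34125\in\mathcal A_3\setminus\mathcal A_4$ corresponds to $3124\in\mathcal A_2$. The deletion destroys $\binom22=1$ occurrence of 123, namely $345$.

## 3. Proof of Theorem 2

Put $p_d=x^{d/2}U_d$. These are polynomials in $x$ satisfying
$$p_{-1}=0,\qquad p_0=1,\qquad p_{d+1}=p_d-xp_{d-1}.$$
For $1\le d<k$ we have $a_d=x$, so (1) is this same recurrence. Starting from $A_0=F$ and $A_1=F-1$, it gives
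$$A_d=p_dF-p_{d-1}\qquad(0\le d\le k).\tag{3}$$

Every member of $\mathcal A_{k+1}$ has $k+1$ increasing entries, and hence at least $k+1$ increasing subsequences of length $k$. Therefore, in $\mathbb Z[[x,y]]$,
$$A_k-xyA_{k-1}=A_{k+1}\equiv0\pmod{y^{k+1}}.$$
Substitute (3) and divide by $p_k-xy\,p_{k-1}$, which has constant term 1:
$$F\equiv\frac{p_{k-1}-xy\,p_{k-2}}{p_k-xy\,p_{k-1}}\pmod{y^{k+1}}.$$

It remains to expand a geometric series. The recurrence gives $p_d^2-p_{d+1}p_{d-1}=x(p_{d-1}^2-p_dp_{d-2})$ for $d\ge1$, so $p_{k-1}^2-p_kp_{k-2}=x^{k-1}$. Hence
$$\frac{p_{k-1}-zp_{k-2}}{p_k-zp_{k-1}}
=\frac{p_{k-1}}{p_k}+\frac{x^{k-1}z}{p_k(p_k-zp_{k-1})}
=\frac{p_{k-1}}{p_k}+x^{k-1}\sum_{\ell\ge1}\frac{p_{k-1}^{\,\ell-1}}{p_k^{\,\ell+1}}\,z^\ell.\tag{4}$$
Taking $z=xy$ yields
$$F_0=\frac{p_{k-1}}{p_k},\qquad F_r=x^{k+r-1}\,\frac{p_{k-1}^{\,r-1}}{p_k^{\,r+1}}\quad(1\le r\le k).$$
Substituting $p_d=x^{d/2}U_d$ gives the stated formulas. ∎

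## 4. Why this is simpler

The earlier proofs are not long, so it is worth saying exactly which steps have been removed.

| | Splitting [MV] | Transfer [JR, K] | This note |
|---|---|---|---|
| Combinatorial work | decomposition into two blocks | a bijection, then a decomposition of trees or paths | deletion of one entry |
| Other objects | none | trees or paths | none |
| Statistics in the weight | increasing subsequences of every length up to $k$ | heights of vertices or steps | the two in the theorem |
| Route to the fraction | iterate a substitution in $k$ variables, then specialize | a separate continued fraction theorem | take ratios in (1) |
| Route to Theorem 2 | Theorem 1 and two lemmas on its approximants | another decomposition and paths in a strip [K] | (1) is already the Chebyshev recurrence |

The saving comes from the choice of entry to delete. The number of increasing subsequences through the maximum depends on the whole block to its left, and this is why the splitting proof introduces further variables. The number through the first entry depends only on the rank of that entry. So the recurrence is linear, involves no change of variables, and has the numerators $a_d$ as its coefficients.

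Under Krattenthaler's bijection, $\mathcal A_d$ corresponds to the Dyck paths that begin with at least $d$ up-steps. Verifying that bijection and its effect on the statistic already requires the kind of local observation used to prove (1). Here that observation is all the combinatorics needed. Neither the paths nor Flajolet's theorem has to be set up.

## 5. The other results of Mansour and Vainshtein

Theorems 1 and 2 are now completely proved. This section shows that the same method also gives the refinements and further results of [MV].

### 5.1. All lengths at once

Give a permutation the weight $\prod_{j\ge1}q_j^{N_j}$, where $N_j$ counts its increasing subsequences of length $j$. Section 2 applies word for word, with $q_1$ in the role of $x$ and
$$a_d=\prod_{j=1}^{d}q_j^{\binom{d-1}{j-1}}.$$
This is the multivariate continued fraction of [MV, §2] and [BCS].

### 5.2. All values of $r$

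Substituting (3) into $A_k=\rho_kA_{k-1}$ shows that $F$ equals (4) exactly when $z=\rho_k$. By (2), for $\ell\ge1$,
$$\rho_d^{\,\ell}=a_d^{\,\ell}\Bigl(1+\sum_{j\ge1}\binom{\ell+j-1}{j}\rho_{d+1}^{\,j}\Bigr).$$
Apply this for $d=k,k+1,\dots$. The process converges because each step contributes a factor of $x$. For every $r\ge1$ we obtain
$$F_r=\sum x^{\,k-1+\ell_1+\cdots+\ell_s}\,\frac{p_{k-1}^{\,\ell_1-1}}{p_k^{\,\ell_1+1}}\prod_{i=1}^{s-1}\binom{\ell_i+\ell_{i+1}-1}{\ell_{i+1}},$$
summed over all finite sequences $(\ell_1,\dots,\ell_s)$ of positive integers with $\sum_i\ell_i\binom{k+i-2}{k-1}=r$.

This is [K, Theorem 3]. When $r\le k(k+3)/2$, only $s\le2$ can occur, and the formula is [MV, Theorem 4.1].

### 5.3. Exactly one occurrence of 132

**Proposition 3.** *The total weight $\Phi(x,y)$ of the permutations with exactly one occurrence of 132 is*
$$\Phi=\sum_{d\ge1}\frac{a_{d+1}^2A_d^2}{a_1\cdots a_d}.\tag{5}$$
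*In particular, for $k\ge3$ we recover* [MV, Theorem 4.2]:
$$\Phi(x,0)=\frac{x}{U_k^2}\sum_{j=1}^{k-2}U_j^2.$$

*Proof.* Define $\mathcal B_d$ and $B_d$ like $\mathcal A_d$ and $A_d$, but for permutations with exactly one 132. Then $B_0=B_1=\Phi$. We claim that
$$B_d-B_{d+1}=a_dB_{d-1}+a_{d+1}^2A_d\qquad(d\ge1).\tag{6}$$
The unweighted form of (6), for the pattern 312, appears in [NZ, §3.3].

Let $\pi\in\mathcal B_d\setminus\mathcal B_{d+1}$ have length $n$ and $d$th largest entry $m$. The permutations that begin with $m$ contribute $a_dB_{d-1}$, as in Section 2.

In the remaining ones, $m-1$ follows $m$, and each entry $c$ before $m$ gives an occurrence $c,m,m-1$ of 132. So there is exactly one such $c$. It equals $m-2$, since otherwise $c,m,m-2$ would be a second occurrence. Also $m-1$ precedes every entry $b>m$, since otherwise $c,b,m-1$ would be a second occurrence. Thus the $d+2$ largest entries appear in the order
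$$m-2,\ m,\ m-1,\ m+1,\ \dots,\ n,$$
and the first two of them begin $\pi$.

Deleting these two entries leaves a member of $\mathcal A_d$. Conversely, putting two entries of these ranks in front of any member of $\mathcal A_d$ creates just one 132, namely $m-2,m,m-1$. Among the new increasing subsequences of length $k$, exactly $\binom d{k-1}$ contain $m$, and exactly $\binom d{k-1}$ contain $m-2$ but not $m$. The weight is therefore multiplied by $a_{d+1}^2$, which proves (6).

Put $D_d=A_dB_{d+1}-A_{d+1}B_d$. By (1) and (6),
$$D_0=\Phi,\qquad D_d=a_dD_{d-1}-a_{d+1}^2A_d^2.$$
Divide by $a_1\cdots a_d=x^dy^{\binom dk}$ and telescope. Since $x^{2d+1}$ divides $D_d$, the remainder tends to $0$, and (5) follows.

Now let $k\ge3$. Since $y^{\binom dk}$ divides $A_d$, and $y$ divides $a_{d+1}$ for $d\ge k-1$, only the terms with $d\le k-2$ survive at $y=0$. For these,
$$A_d(x,0)=x^d\,\frac{p_{k-1-d}}{p_k}.$$
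Indeed, the two sides agree for $d=0,1$ by Theorem 2, and both satisfy $X_{d+1}=X_d-xX_{d-1}$ for $1\le d<k$. Hence
$$\Phi(x,0)=\sum_{d=1}^{k-2}x^{d+2}\,\frac{p_{k-1-d}^2}{p_k^2}=\frac{x}{U_k^2}\sum_{j=1}^{k-2}U_j^2.\qquad∎$$
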